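\documentclass{scrartcl}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{question}{Question}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\h}{H}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}

\title{\LARGE Weak approximation outside a set of small measure on elliptic K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} On a non-isotrivial elliptic K3 surface with irreducible fibres, we show that the rational points over a suitable number field approximate all but an arbitrarily small proportion of the local points. The result is uniform over sets of boundedly many places of degree one, above distinct large primes, and it applies in Picard number two.
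\end{abstract}

\section{Introduction}

Let $X$ be a K3 surface over a number field $k$. The closure of $X(k)$ in the space of ad\`elic points lies in the Brauer--Manin set $X(\mathbf{A}_k)^{\br}$, and Skorobogatov \cite{Sko} has conjectured that the two sets are equal. A place of good reduction can contribute to the obstruction. Pagano \cite{Pag} found a quartic surface over $\Q$, with good reduction at $2$, whose rational points are not dense in its $2$-adic points, and by \cite{BN,ANP} every place of good reduction contributes after a finite extension. Over a fixed field, however, only finitely many places contribute \cite[Theorem D]{BN}. The conjecture therefore predicts a positive answer to the following question.

\begin{question}\label{q}
Suppose that $X(k)\neq\emptyset$. Is $X(k)$ dense in $\prod_{v\in S}X(k_v)$ for every finite set $S$ of places of sufficiently large residue characteristic?
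\end{question}

We prove an approximate form of this statement for the general elliptic K3 surface. A finite place $v$ of a number field $L$ has \emph{degree one} if $L_v=\Q_p$. We call a finite set $S$ of places \emph{admissible} if its members have degree one and distinct residue characteristics, and we write $p(S)$ for the least of these. The $2$-form of $X$ defines a probability measure on $X(L_v)$; for almost all $v$, it gives the same mass to all residue classes modulo a given power of $v$. Let $\mu_S$ be the product of these measures over $v\in S$.

\begin{thm}\label{main}
Let $X$ be a K3 surface over a number field $k$, with an elliptic fibration $\pi\colon X\to\PP^1$ that has a section, non-constant $j$-invariant and geometrically irreducible fibres. Let $r\geq1$ and $\varepsilon>0$. There are a finite extension $L/k$ and a constant $p_0$ such that, for every admissible set $S$ of $r$ places of $L$ with $p(S)>p_0$, the closure of $X(L)$ in $\prod_{v\in S}X(L_v)$ satisfies
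$$\mu_S\big(\overline{X(L)}\big)\geq 1-\varepsilon.$$
\end{thm}

The field $L$ does not depend on $S$, and the points of the closure are approximated to arbitrary precision. The hypotheses hold for
$$y^2=x^3+a(t)x+b(t),\qquad \deg a\le 8,\quad \deg b\le 12,$$
whenever $4a^3+27b^2$ is squarefree of degree $24$. They therefore hold on a dense open subset of the $18$-dimensional moduli space of elliptic K3 surfaces. For an arbitrary non-isotrivial genus one fibration, with or without a section, we obtain a positive lower bound independent of $S$ (Theorem \ref{general}). These results fall short of answering Question \ref{q}: the field grows with $r$ and $1/\varepsilon$, and only admissible sets are treated.

Bogomolov and Tschinkel \cite{BT} proved that the rational points of an elliptic K3 surface become Zariski dense over a finite extension. The known $p$-adic density theorems concern surfaces of large Picard number. Swinnerton-Dyer \cite{SD} treated three diagonal quartics at the prime $2$, and Pannekoek \cite{Pan} treated Kummer surfaces of squares of elliptic curves. Konstantinou, Navone and Spencer \cite{KNS} recently proved density at every large prime for the Kummer surface of $E\times E$, where $E/\Q$ has a rational point of order two and no complex multiplication. All these surfaces have geometric Picard number at least $19$. A surface as in Theorem \ref{main} with Picard number two has only one genus one fibration, only one section and a finite automorphism group. We know of no earlier lower bound, uniform in $v$, for the measure of the closure of its rational points.

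We construct rational points as multiples of points on rational multisections, as in \cite{BT}. The difficulty is to show that these multiples fill up most fibres. Modulo $p$ this is a problem of Lang--Trotter type, and we use the methods of Gupta--Murty \cite{GM} and Hall--Voloch \cite{HV}. Modulo $p^2$ we must bound the number of tangencies with torsion multisections, which we do by Stepanov's method. Finally, a single multisection reaches only some of the fibres. We show that multisections of different prime degrees behave independently, and combine them by a second moment argument.

\vspace{5mm}

\noindent\textbf{Outline of the paper.} In Section 2 we prove Theorem \ref{main}, assuming the existence of suitable multisections. These are constructed in Section 3. Section 4 treats general genus one fibrations and discusses the limits of the method.

\section{Proof of the main theorem}

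Let $F$ be the function field of a curve over $\overline k$, and let $E/F$ be an elliptic curve with non-constant $j$-invariant. Recall that $E(F)$ is finitely generated and that the monodromy group of $E$ has finite index in $\SL_2(\Z)$. We call an odd prime $q$ \emph{generic} for $P\in E(F)$ if $\Gal(F(E[q])/F)=\SL_2(\F_q)$ and $P\notin qE(F)$. If $P$ has infinite order, all large primes are generic for it.

If $q$ is generic for $P$, the Galois group acts on $[q]^{-1}P$ through the whole of $E[q]\rtimes\SL_2(\F_q)$. Indeed, $\h^1(\SL_2(\F_q),E[q])=0$ because $-1\in \SL_2(\F_q)$. So the Kummer class of $P$ restricts to a non-zero equivariant homomorphism over $F(E[q])$, and this must be surjective.

The following proposition is proved in Section 3.

\begin{prop}\label{multi}
Let $X$ be as in Theorem \ref{main}, and let $E$ be its generic fibre over $K=\overline k(t)$. There is a constant $q_0$ such that, for every sufficiently large prime $\ell$, we can choose a rational function field $K_\ell\subset\overline K$ of degree $\ell$ over $K$ and a point $P_\ell\in E(K_\ell)$ with the following properties.
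\begin{enumerate}
\item The monodromy group of $K_\ell/K$ is doubly transitive.
\item Every prime $q>q_0$ is generic for $P_\ell\in E(K_\ell)$.
\item The points $P_\ell$ are linearly independent in $E(\overline K)$.
\item If $\ell\ne\ell'$ do not divide $|\GL_2(\Z/n)|$, then $\Gal(\overline K/K_\ell K_{\ell'})$ acts transitively on $[n]^{-1}(P_\ell-P_{\ell'})$.
\end{enumerate}
\end{prop}

\subsection{The multiples of a section modulo $p$}

In this subsection and the next, $B$ is a smooth, affine, geometrically connected curve over a number field $L$, and $\E\to B$ is an elliptic scheme with non-constant $j$-invariant. We spread out these data, together with finitely many given sections. After discarding finitely many places, $B$ is the complement of a relative \'etale divisor in a smooth projective curve, and $j$ has non-constant reduction. We consider only places of degree one, and write $\Z_p$ and $\F_p$ for the ring of integers and the residue field. Implied constants are independent of the place, and $o(1)$ refers to $p\to\infty$ or $p(S)\to\infty$.

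For $b\in B(\F_p)$ put $N_b=|\E_b(\F_p)|$. The \emph{index} of a section $P$ at $b$ is the index of $\langle P(b)\rangle$ in $\E_b(\F_p)$.

\begin{lemma}\label{weil}
Let $C\to B_{\Z_p}$ be a finite \'etale cover of degree $e$ whose geometric generic fibre has $c$ connected components. Then so does its geometric special fibre, and $|C(\F_p)|\le cp+O(e\sqrt p)$. If $c=1$, then $|C(\F_p)|=p+O(e\sqrt p)$. The implied constants depend only on $B$.
\end{lemma}

\begin{proof}
The generic points of the boundary have characteristic zero, so the cover is tame in both fibres by Abhyankar's lemma. The first claim follows from the specialisation theorem for tame fundamental groups \cite[Expos\'e XIII]{SGA}. By the Riemann--Hurwitz formula, the sum of the genera of the components and the number of boundary points are $O(e)$. We conclude by the Weil bound.
\end{proof}

\begin{lemma}\label{orders}
Let $r\ge1$ and $\delta>0$. For every sufficiently large integer $Q$ there is an integer $n\geq1$, with no prime factor greater than $Q$, having the following property. If $S$ is admissible, with residue characteristics $p_1,\dots,p_r$, then all but a proportion $\delta+o(1)$ of the tuples $(b_i)\in\prod_iB(\F_{p_i})$ satisfy:
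\begin{itemize}
\item[\textup{(a)}] $n$ kills the $q$-primary part of $\E_{b_i}(\F_{p_i})$ for all $i$ and all primes $q\le Q$;
\item[\textup{(b)}] no prime $q>Q$ divides two of the integers $p_iN_{b_i}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\iota$ be the index of the monodromy group in $\SL_2(\Z)$. For $m$ prime to $p$, the cover of $B$ formed by the points of exact order $m$ has at most $\iota$ geometric components. A fibre with one rational point of order $m$ has at least $\varphi(m)$ of them. By Lemma \ref{weil}, the proportion of such fibres is at most
\begin{equation}\label{eq:torsion}
\frac{\iota+O(m^2/\sqrt p)}{\varphi(m)}.
\end{equation}
Given $Q$, we can therefore choose $n$ so that (a) fails for a proportion at most $\delta/2+o(1)$.

We claim that, for every prime $q$, the proportion of $b\in B(\F_p)$ with $q\mid N_b$ is $O(q^{-1}+p^{-1/5})$. For $q\le p^{1/4}$ this follows from \eqref{eq:torsion}. For larger $q$, there are $O(p^{1/4})$ multiples of $q$ in the Hasse interval. By Deuring's theorem each is the order of $O(\sqrt p\log^2p)$ elliptic curves over $\F_p$ \cite[\S1]{Len}. Since $j$ has bounded degree, the claim follows.

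Let $p<p'$ be two of the $p_i$, and fix $b\in B(\F_p)$. The integer $pN_b$ has $O(\log p)$ prime factors. So the proportion of $b'\in B(\F_{p'})$ for which $N_{b'}$ shares a prime factor $q>Q$ with $pN_b$ is $O\big(\sum_{q\mid pN_b,\,q>Q}q^{-1}\big)+o(1)$. The average of this over $b$ is
$$O\Big(\sum_{Q<q\le2p}q^{-1}\big(q^{-1}+p^{-1/5}\big)\Big)+o(1)=O(1/Q)+o(1).$$
Also, $p'\mid N_b$ for a proportion $o(1)$ of the $b$. Hence (b) fails for a proportion at most $\delta/2+o(1)$ when $Q$ is large.
\end{proof}

The next two lemmas follow the approach of \cite{GM,HV}.

\begin{lemma}\label{medium}
Let $P\in\E(B)$, and let $Q$ be an integer such that every prime $q>Q$ is generic for $P$. Then there are at most $2p/Q+o(p)$ points of $B(\F_p)$ at which the index of $P$ has a prime factor in $(Q,p^{1/7}]$.
\end{lemma}

\begin{proof}
Suppose that a prime $q>Q$, $q\neq p$, divides the index at $b$. Then either $\E_b[q]\subset\E_b(\F_p)$, or $\E_b(\F_p)[q]$ has order $q$ and $P(b)\in q\E_b(\F_p)$.

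The cover of $B$ formed by the bases of $\E[q]$ has degree $|\GL_2(\F_q)|$ and $q-1$ geometric components. By Lemma \ref{weil},
\begin{equation}\label{eq:full}
\big|\{b:\E_b[q]\subset\E_b(\F_p)\}\big|\le\frac{p}{q(q^2-1)}+O(\sqrt p).
\end{equation}
The cover formed by the pairs $(e,z)$ with $0\ne e\in\E[q]$ and $qz=P$ is geometrically connected, of degree less than $q^4$. Each $b$ of the second kind has $q(q-1)$ rational points above it, so there are at most $p/(q^2-q)+O(q^2\sqrt p)$ such $b$. Summing over $Q<q\le p^{1/7}$ gives $2p/Q+O(p^{13/14})$.
\end{proof}

\begin{lemma}\label{large}
Let $P_1,\dots,P_{13}\in\E(B)$ be linearly independent. There are only $o(p)$ points of $B(\F_p)$ at which the thirteen indices have a common prime factor $q>p^{1/7}$.
\end{lemma}

\begin{proof}
If the $q$-primary part of $\E_b(\F_p)$ is not cyclic, then $q\mid p-1$. At most six primes $q>p^{1/7}$ divide $p-1$, so by \eqref{eq:full} we may discard these $b$. At each remaining $b$ in question, the points $P_i(b)$ lie in $q\E_b(\F_p)$, a group of order at most $2p^{6/7}$. By the pigeonhole principle, a section $R=\sum a_iP_i$ vanishes at $b$, where the $a_i$ are not all zero and $|a_i|\le A:=\lceil(2p^{6/7})^{1/13}\rceil$.

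The reduction of $R$ is not the zero section $O$. Indeed, if $q'\ne p$ is generic for $R$, then $[q']^{-1}R$ is geometrically connected, and it stays so modulo $p$ by Lemma \ref{weil}. Hence the divisor $R^*O$ is flat over $\Z_p$. Its generic fibre has degree $O(A^2)$, because the N\'eron--Tate height is quadratic. So $R$ vanishes at $O(A^2)$ points of $B(\F_p)$. There are $O(A^{13})$ choices for $R$, and $A^{15}=O(p^{90/91})$.
\end{proof}

\subsection{The multiples of a section modulo $p^2$}

Let $P\in\E(B)$ and $b\in B(\F_p)$. The reduction of the section $N_bP$ meets $O$ above $b$. We say that $P$ is \emph{transverse} at $b$ if this intersection is transverse.

Suppose that this is so, and let $s$ be a parameter on the residue disc of $b$. The value at $N_bP$ of the usual parameter of the formal group is a series $c_0+c_1s+\cdots\in\Z_p[[s]]$ with $p\mid c_0$ and $p\nmid c_1$. It has valuation one for all $s\in p\Z_p$ outside a single class modulo $p^2$. For these $s$, and $p$ odd, the closure of $\Z P(s)$ in $\E_s(\Q_p)$ contains the kernel of reduction.

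\begin{prop}\label{transverse}
Suppose that $B$ is open in $\Aff^1$ and that $P$ has infinite order. Then $P$ is transverse at all but $o(p)$ points of $B(\F_p)$.
\end{prop}

Tangencies of this kind were bounded in characteristic zero by Ulmer and Urz\'ua \cite{UU}. The function $A_3$ below also occurs in Voloch's explicit $p$-descent \cite{Vol}. The last step of the proof is modelled on Heath-Brown's use of Stepanov's method for the truncated logarithm \cite{HB}.

\begin{proof}
Let $s$ be the coordinate on $B$. We may shrink $B$ whenever we wish, so we assume that $\E$ is given by $y^2=f(x)=x^3+a_4x+a_6$ and that $P=(x_0,y_0)$ with $y_0$ invertible. Write $F(x)=f(x)^{(p-1)/2}=\sum_i F_ix^i$ and define
$$A_1=F_{p-1},\qquad A_2=F_{p-2},\qquad A_3=y_0\sum_{i\ge p}F_ix_0^{i-p}.$$
These are elements of $\F_p(s)$ of degree $O(p)$. The Hasse invariant $A_1$ is non-zero, since $j$ is not constant.

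\medskip

\fbox{Step 1.} \emph{There are $\rho_0,\rho_1\in L(s)$, independent of the place, such that $A_3=\rho_0+\rho_1A_1$ at every point of $B(\F_p)$ where $P$ is not transverse.}

Define functions $\lambda,\mu$ on $B$ by $a_4'=4\lambda a_4+6\mu a_6$ and $a_6'=6\lambda a_6-\frac43\mu a_4^2$. Since $j$ is not constant, $\mu\ne0$. The formulas
$$\theta s=1,\qquad \theta x=2\lambda x+\mu\big(2x^2+\tfrac43a_4\big),\qquad\theta y=3(\lambda+\mu x)y$$
define a vector field $\theta$ on $\E\setminus O$. It commutes with negation and has a simple pole along $O$. Let $\tau$ be translation by $P$. For a point $R$, the vector $d\tau(\theta_R)-\theta_{R+P}$ is vertical; let $c(R)$ be the value of $dx/y$ on it. On the generic fibre, $c$ has simple poles at $O$ and $-P$ and no other pole. Hence
$$c=r_0+r_1\frac{y-y_0}{x-x_0},\qquad r_0,r_1\in L(s),\quad r_1\ne0,$$
and we may assume that $r_0$ and $r_1^{\pm1}$ are regular on $B$.

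Fix $b\in B(\F_p)$. The points of $\E$ over the dual numbers $\F_p[\epsilon]$ lying above $b+\epsilon$ form an extension of $\E_b(\F_p)$ by the Lie algebra $\F_p$. Put $\widetilde P=P(b+\epsilon)$. Then $P$ is transverse at $b$ if and only if $N_b\widetilde P\ne0$. Lift each $R\in\E_b(\F_p)$ to this extension by setting $\widehat R=\theta_R$ for $R\neq O$, and $\widehat O=0$. Then
$$N_b\widetilde P=\sum_{R}\Big(\widetilde P+\widehat R-\widehat{R+P}\Big)=2r_2(b)+\sum_{R\ne O,-P}c(R),$$
where the regular function $r_2$ is the value of $dx/y$ on the vertical vector $dP/ds-\theta_P$.

We evaluate the last sum, with all functions specialised at $b$. The polynomial $G(x)=(F(x)-F(x_0))/(x-x_0)$ has degree less than $2(p-1)$, and its coefficient of $x^{p-1}$ is $A_3/y_0$. Thus $\sum_{x\in\F_p}G(x)=-A_3/y_0$. Moreover $G(x_0)=-f'(x_0)/2y_0^2$ and $\sum_{x\neq x_0}(x-x_0)^{-1}=0$. Separating the term $R=P$, we obtain
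$$\sum_{R\ne O,-P}\frac{y-y_0}{x-x_0}
=\frac{f'(x_0)}{2y_0}-y_0\sum_{x\ne x_0}\frac{1+F(x)}{x-x_0}
=\frac{f'(x_0)}{2y_0}-y_0\sum_{x\neq x_0}G(x)=A_3.$$
As $N_b\equiv1-A_1\pmod p$, it follows that $N_b\widetilde P=2r_2-r_0(1+A_1)+r_1A_3$. This proves Step 1.

\medskip

\fbox{Step 2.} \emph{Fix a degree. For all large $p$, the functions $s,s^p,A_1,A_2,A_3$ satisfy no non-zero polynomial relation over $\F_p$ of at most that degree.}

The forms
$$\omega_1=\frac{dx}{y},\qquad\omega_2=\frac{x\,dx}{y},\qquad\omega_3=\frac{y_0\,dx}{(x-x_0)y}$$
give a basis of the first de Rham cohomology of $\E_s\setminus\{\pm P\}$. Differentiating with $x$ fixed, we obtain identities $\partial_s\omega_i=\sum_j\Omega_{ij}\omega_j+d(h_i/y)$ with $\Omega_{ij}\in L(s)$ and $h_i\in L(s,x)$. These can be reduced at almost all places. In characteristic $p$, consider the functional sending $g\,dx/y$, for $g\in\F_p(s,x)$, to the coefficient of $x^{p-1}$ in the expansion of $gF=y^p\cdot g/y$ at $x=\infty$. Since every derivation kills $y^p$, this functional commutes with $\partial_s$ and vanishes on the forms $d(h/y)$. It sends $\omega_i$ to $A_i$. Hence $(A_1,A_2,A_3)$ solves the system $u'=\Omega u$.

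Fix any embedding of $L$ in $\CC$. The complex solutions of this system are the periods along the classes in $V=\h_1(\E_s\setminus\{\pm P\},\CC)$. A small loop around $P$ spans the line $V_0=\{u_1=u_2=0\}$. We claim that the Zariski closure $\Gamma$ of the monodromy group is transitive on $V\setminus V_0$. It acts trivially on $V_0$ and maps onto $\SL(V/V_0)$. The kernel of this map is an invariant subspace of $\operatorname{Hom}(V/V_0,V_0)$, so it suffices to show that the kernel is not zero. This is a form of Manin's theorem of the kernel \cite{Man}, and we recall the argument. If the kernel were zero, $\Gamma$ would be reductive, and $\h^1(\E_s\setminus\{\pm P\},\CC)$ would contain an invariant class with non-zero residues. As $B$ is affine, this class would lift to $\h^1(\E\setminus\{\pm P\},\CC)$. The sections $P$ and $-P$ would then be cohomologous on $\E$. On the compact elliptic surface their classes would differ by a combination of components of fibres, so $2P$ would be torsion. This proves the claim.

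Suppose now that relations of bounded degree exist at infinitely many places. Take a non-principal ultraproduct of the differential fields $\F_p(s)$ over these places. It has characteristic zero and contains $L(s)$. Its field of constants $C$ contains the ultraproduct $C_0$ of the $\F_p$, and also the class of $(s^p)$, which is transcendental over $C_0$. Since $s$ is transcendental over $C$, the ideal $\mathfrak a\subset C(s)[U_1,U_2,U_3]$ of relations among the classes of the $A_i$ is not zero. It is prime, it does not contain $U_1$, and it is stable under the derivation $U'=\Omega U$. The cardinality of $C$ is at most that of $\CC$, so we may embed $C$ in $\CC$. Over a general $s\in\CC$, the ideal $\mathfrak a$ then defines a proper closed subset of $V$ that is invariant under monodromy and is not contained in $V_0$. This contradicts the claim.

\medskip

\fbox{Step 3.} \emph{The auxiliary polynomial.}

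Let $D\in L[s]$ be a common denominator of $\rho_0$, $\rho_1$ and the $\Omega_{ij}$. We assume that it is invertible on $B$. Let $\kappa$ bound the degrees of $D$, the $D\rho_i$ and the $D\Omega_{ij}$. Fix $e\ge3$, and put $J=\lfloor e^2/6\rfloor$ and $I=\kappa J+(\kappa+1)e$. Consider the polynomials $\Psi\in\F_p[s,T,U_1,U_2,U_3]$ of degree less than $I$ in $s$, at most $e$ in $T$, and total degree at most $e$ in the $U_i$. They form a space of dimension
$$I(e+1)\binom{e+3}{3}>2IJ\binom{e+2}{2}.$$
Put $\psi=\Psi(s,s^p,A_1,A_2,A_3)$. By the differential system,
$$D^h\psi^{(h)}=\Psi_h(s,s^p,A_1,A_2,A_3),$$
where $\Psi_h$ depends linearly on $\Psi$, has degree less than $I+\kappa h$ in $s$, and obeys the same bounds as $\Psi$ in the other variables. For $0\le h<J$, the polynomial
$$D^e\,\Psi_h(s,s,U_1,U_2,\rho_0+\rho_1U_1)$$
has at most $2I\binom{e+2}{2}$ coefficients. We can therefore choose $\Psi\ne0$ so that all these polynomials vanish. Let $p$ be large in terms of $e$. By Step 1, $\psi$ vanishes to order at least $J$ at each point of $B(\F_p)$ where $P$ is not transverse. By Step 2, $\psi\ne0$. The degree of $\psi$ is $O(ep)$, with a constant independent of $e$, so there are $O(p/e)$ such points. Since $e$ is arbitrary, the proposition follows.
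\end{proof}

\subsection{Combining the multisections}

Let $X\to\PP^1$ be a genus one fibration over $L$, smooth over an open set $U\subset\Aff^1$, with Jacobian $\E\to U$. Suppose that $M$ is an open subset of $\Aff^1_L$ with a finite \'etale map to $U$, that $m\colon M\to X$ is a $U$-morphism, and that $P\in\E(M)$. Given $Q$, we call $b\in M(\F_p)$ \emph{good} if $P$ is transverse at $b$ and its index at $b$ has no prime factor greater than $Q$.

\begin{lemma}\label{closure}
Let $S$ be admissible, with residue characteristics $p_1,\dots,p_r$, and $p(S)$ large. Let $n$ have no prime factor greater than $Q$. Suppose that the points $b_i\in M(\F_{p_i})$ are good and satisfy conditions \textup{(a)} and \textup{(b)} of Lemma \ref{orders}. Then, for all $z_i\in\E_{b_i}(\F_{p_i})$, the set $\overline{X(L)}$ contains a proportion at least $\prod_i(1-1/p_i)$ of the product of the residue discs of the points $m(b_i)+nz_i$.
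\end{lemma}

\begin{proof}
Lift $b_i$ to a point $s_i\in M(\Z_{p_i})$ outside the exceptional class modulo $p_i^2$. Let $H_i$ be the product of the Sylow subgroups of the profinite group $\E_{s_i}(\Q_{p_i})$ at the primes greater than $Q$. By (a), $H_i$ is the full preimage of $n\E_{b_i}(\F_{p_i})$. Since $b_i$ is good, the closure of $\Z P(s_i)$ contains $H_i$. By (b), no prime occurs in two of the $H_i$. Hence the closure of the group generated by the tuple $(P(s_i))_i$ contains $\prod_iH_i$.

By weak approximation on $M$, the set $\overline{X(L)}$ contains $(m(s_i)+aP(s_i))_i$ for every $a\in\Z$. It therefore contains $\prod_i(m(s_i)+H_i)$. As $M\to U$ is \'etale, the images of the permitted $s_i$ fill a proportion $1-1/p_i$ of a residue disc of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U\subset\Aff^1$ be an open set over which $\pi$ is smooth, and let $\E=\pi^{-1}(U)$. Apply Lemma \ref{orders} to $\E\to U$ with $\delta=\varepsilon/4$, taking $Q>\max(q_0,16r/\varepsilon)$. This gives an integer $n$. Choose $h$ with
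\begin{equation}\label{eq:h}
\frac{4(2n^2)^r}{h}+\frac{26r}{\sqrt h}<\frac\varepsilon4,
\end{equation}
and choose a set $\Lambda$ of $h$ primes as in Proposition \ref{multi}, none of which divides $|\GL_2(\Z/n)|$.

Shrink $U$, and choose a finite extension $L/k$, so that each $K_\ell$ with $\ell\in\Lambda$ comes from a finite \'etale map $M_\ell\to U$ with $M_\ell$ open in $\Aff^1_L$, and $P_\ell\in\E(M_\ell)$. This does not affect the conclusion of Lemma \ref{orders}. Fibre products of distinct $M_\ell$ over $U$ are geometrically connected, because their degrees are coprime.

We first work at a single place. For $x\in\E(\F_p)$, let $\nu_\ell(x)$ be the number of pairs $(b,z)$ such that $b\in M_\ell(\F_p)$ lies above $\pi(x)$, $z\in\E_b(\F_p)$, and
$$x=P_\ell(b)+nz.$$
Let $\nu_\ell^{-}(x)$ count those pairs for which $b$ is not good. Write $\mathbf E$ for the average over $x$. Each fibre has $p+O(\sqrt p)$ points, so $\mathbf E\nu_\ell=1+o(1)$. Similarly, the substitution $u=z'-z$ gives $\mathbf E(\nu_\ell\nu_{\ell'})=|C_{\ell\ell'}(\F_p)|/p+o(1)$, where
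$$C_{\ell\ell'}=\{(b,b',u)\in M_\ell\times_UM_{\ell'}\times_U\E:\ nu=P_\ell(b)-P_{\ell'}(b')\}.$$
For $\ell\ne\ell'$ this curve is geometrically connected, by Proposition \ref{multi}(4). By Proposition \ref{multi}(1), $M_\ell\times_UM_\ell$ has two geometric components, so $C_{\ell\ell}$ has at most $2n^2$. Therefore
\begin{equation}\label{eq:moments}
\mathbf E(\nu_\ell\nu_{\ell'})=1+o(1)\quad(\ell\ne\ell'),\qquad \mathbf E(\nu_\ell^2)\le2n^2+o(1).
\end{equation}

Next we count the points of the $M_\ell(\F_p)$ at which the index has a prime factor greater than $p^{1/7}$. For $t\in U(\F_p)$, let $\Lambda(t)$ be the set of $\ell\in\Lambda$ for which there is such a point above $t$. For large $p$, the integer $N_t$ has at most seven prime factors greater than $p^{1/7}$. By Proposition \ref{multi}(3), Lemma \ref{large} applies to the fibre product of any thirteen of the $M_\ell$. Hence $|\Lambda(t)|\le7\cdot12=84$ for all but $o(p)$ values of $t$. Let $w_\ell(t)$ be the number of points of $M_\ell(\F_p)$ above $t$. Then $\sum_tw_\ell(t)^2\le2p+o(p)$ by double transitivity, and the Cauchy--Schwarz inequality gives
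$$\sum_t\sum_{\ell\in\Lambda(t)}w_\ell(t)\le\sqrt{84p\cdot2hp}+o(p)\le13\sqrt h\,p+o(p).$$
Together with Lemma \ref{medium} and Proposition \ref{transverse}, this shows that
\begin{equation}\label{eq:bad}
\frac1h\sum_{\ell\in\Lambda}\mathbf E\nu_\ell^-\le\frac2Q+\frac{13}{\sqrt h}+o(1).
\end{equation}

Now let $S$ be admissible, with residue characteristics $p_1,\dots,p_r$. For $\mathbf x=(x_i)\in\prod_i\E(\F_{p_i})$ put
$$\nu(\mathbf x)=\frac1h\sum_{\ell\in\Lambda}\prod_i\nu_\ell(x_i),\qquad
\nu^-(\mathbf x)=\frac1h\sum_{\ell\in\Lambda}\sum_i\nu_\ell^-(x_i)\prod_{j\ne i}\nu_\ell(x_j).$$
By \eqref{eq:moments}, $\nu$ has mean $1+o(1)$ and variance at most $(2n^2)^r/h+o(1)$. By \eqref{eq:bad}, $\nu^-$ has mean at most $r(2/Q+13/\sqrt h)+o(1)$. The inequalities of Chebyshev and Markov, together with \eqref{eq:h} and the choice of $Q$, show that
$$\nu(\mathbf x)\ge\tfrac12>\nu^-(\mathbf x)$$
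for all but a proportion $\varepsilon/2+o(1)$ of the $\mathbf x$. After discarding a further proportion $\varepsilon/4+o(1)$, the tuple $(\pi(x_i))_i$ also satisfies (a) and (b).

For each remaining $\mathbf x$ we have $\nu(\mathbf x)>\nu^-(\mathbf x)$. So there is a single $\ell\in\Lambda$ such that $x_i=P_\ell(b_i)+nz_i$ for all $i$, with every $b_i$ good. By Lemma \ref{closure}, applied with $m=P=P_\ell$, the closure of $X(L)$ contains a proportion $1-o(1)$ of the product of the residue discs of the $x_i$. The complement of $\E$ in $X$ accounts for a set of measure $o(1)$. We conclude that
$$\mu_S\big(\overline{X(L)}\big)\ge1-\tfrac34\varepsilon-o(1),$$
which proves the theorem.
\end{proof}

\section{Construction of the rational multisections}

In this section we work over $\overline k$. Let $X$ be a K3 surface with a genus one fibration whose $j$-invariant is not constant. Let $C$ be its generic fibre over $K=\overline k(t)$, let $E$ be the Jacobian of $C$, and let $d$ be the order of $[C]\in\h^1(K,E)$.

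We use the following facts from \cite[Chapter 11]{Huy}. The everywhere locally trivial classes in $\h^1(K,E)$ form a group isomorphic to $(\Q/\Z)^{22-\rho}$, where $\rho\le 20$ is the Picard number, and $[C]$ belongs to it. The minimal model of any such class is a K3 surface with the same singular fibres as $X$. Since $\br K=0$, the least positive degree of a divisor on its generic fibre is the order of the class. We also use the theorem of Bogomolov and Mumford, in the form given in \cite{LL}: every non-zero effective divisor on a K3 surface is linearly equivalent to a sum of rational curves.

The idea of finding multisections on these twists of $X$ is due to Bogomolov and Tschinkel \cite{BT}.

\begin{lemma}\label{exist}
Let $K'\subset\overline K$ be a finite extension of $K$. For every sufficiently large prime $\ell$, there are a rational function field $K_\ell\subset\overline K$ of degree $d\ell$ over $K$ with $C(K_\ell)\ne\emptyset$, and a point $P\in E(K_\ell)$ such that $aP\notin E(K')$ for all $a\geq1$.
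\end{lemma}

\begin{proof}
Take $\ell>\max(2,d,[K':K])$, and let $\beta$ be a locally trivial class of order $\ell$. Let $X'$ be the K3 surface attached to $[C]+\beta$, with generic fibre $C'$ and fibre class $F$. Choose a divisor $H$ on $X'$ with $H\cdot F=d\ell$. After adding a multiple of $F$, we may assume that $-2\le H^2<2d\ell-2$. By Riemann--Roch, $H$ is then linearly equivalent to an effective divisor, and hence to a sum of rational curves. The degree of every horizontal curve is a multiple of $d\ell$, so this sum has exactly one horizontal component $Z$, of degree $d\ell$.

Let $K_\ell$ be the function field of $Z$, and let $m\in C'(K_\ell)$ be its generic point. Since $[C]$ is a multiple of $[C']$, we have $C(K_\ell)\ne\emptyset$. Let $P\in E(K_\ell)$ be the class of the divisor $d\ell\cdot m-H$.

The cocycle $c(\sigma)=\sigma m-m$ represents $[C']$, takes at most $d\ell$ values, and satisfies $d\ell\, c(\sigma)=\sigma P-P$. Suppose that $aP\in E(K')$ for some $a\geq 1$. Then the restriction of $c$ to $\Gal(\overline K/K')$ takes torsion values. Its $\ell$-primary component is a cocycle $c_\ell$ with values in some $E[\ell^b]$. It represents the restriction of $\beta$, which is non-zero because $\ell>[K':K]$. For $\ell$ large, $\Gal(K'(E[\ell^b])/K')=\SL_2(\Z/\ell^b)$. As this group contains $-1$, the cocycle $c_\ell$ restricts to a non-zero equivariant homomorphism over $K'(E[\ell^b])$. Its image contains $E[\ell]$. So $c$ takes at least $\ell^2>d\ell$ values, a contradiction.
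\end{proof}

To control the monodromy of $K_\ell/K$ we use Sabatino's logarithmic version \cite[Theorem 1.1]{Sab} of an inequality of Miyaoka \cite{Miy}. Let $Y$ be a smooth complex projective surface, and let $D$ be a simple normal crossing divisor such that $K_Y+D$ is effective. Let $Z\not\subset D$ be an irreducible curve, and let $e$ be the Euler characteristic of the normalisation of $Z\setminus D$. Then, for all rational $\gamma\in[0,1]$,
\begin{multline}\label{eq:bmy}
\frac{\gamma^2}{2}\Big(Z^2+3(K_Y+D)\cdot Z+3e\Big)-2\gamma\Big((K_Y+D)\cdot Z+\frac32e\Big)\\
+3\chi_{\mathrm{top}}(Y\setminus D)-(K_Y+D)^2\ge0.
\end{multline}

\begin{lemma}\label{twotrans}
Suppose that $d=1$ and that the fibres of $X$ are irreducible. For $\ell$ large, the extension $K_\ell/K$ constructed above has doubly transitive monodromy group.
\end{lemma}

\begin{proof}
Since the fibres are irreducible, $Z\sim H-aF$ with $a\ge0$, so $Z^2<2\ell$. By a theorem of Burnside, a transitive group of prime degree $\ell$ that is not doubly transitive consists of affine transformations of $\F_\ell$. Each non-trivial element of such a group has at most $(\ell+1)/2$ cycles. If the lemma fails, the normalisation of $Z$ therefore has at most $(\ell+1)/2$ points above some fibre $F_0$.

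The fibre $F_0$ is smooth, nodal or cuspidal. Let $Y\to X'$ be its minimal log resolution, let $D$ be its reduced total transform, and replace $Z$ by its strict transform. In the first two cases $K_Y+D\sim F$. In the third, $K_Y+D\sim F-R$, where $R$ is a $(-1)$-curve of multiplicity $6$ in the fibre. In every case $K_Y+D$ is effective, and
$$\tfrac56\ell\le(K_Y+D)\cdot Z\le\ell,\qquad(K_Y+D)^2\ge-1,\qquad\chi_{\mathrm{top}}(Y\setminus D)\le24.$$
We also have $Z^2<2\ell$ and $(3-\ell)/2\le e\le1$. So \eqref{eq:bmy} gives $3\ell\gamma^2-\ell\gamma/6+73\ge0$. For $\gamma=1/36$ this says that $\ell\le73\cdot432$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{multi}]
The fibres are irreducible, so $j$ has only simple poles. For every prime $q$, the curve $X_0(q)$ has a cusp of width $q$, so $j$ does not factor through it. Hence $E[q]$ is an irreducible Galois module for every $q$. In particular $E(K)$ is torsion-free.

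Take $K_\ell$ as in Lemma \ref{exist}, with $K'=K$. Then (1) is Lemma \ref{twotrans}. The kernel $W$ of $\Tr\colon E(K_\ell)\to E(K)$ is saturated in $E(K_\ell)$, and it has positive rank because it contains $\ell P-\Tr P$. Choose $P_\ell\in W$ primitive modulo torsion. Then
$$\Tr P_\ell=0,\qquad P_\ell\notin qE(K_\ell)\quad\text{for every prime }q.$$

For (2), choose $q_0\ge11$ such that $\Gal(K(E[q])/K)=\SL_2(\F_q)$ for all $q>q_0$. The corresponding group over $K_\ell$ has index $1$ or $\ell$ in $\SL_2(\F_q)$. In the second case $\ell$ divides $q(q^2-1)$, so $\ell\le q$. This is impossible, because by a theorem of Galois a proper subgroup of $\SL_2(\F_q)$ has index at least $q+1$ when $q>11$.

The fields $K_\ell$ have coprime degrees, so they are linearly disjoint over $K$. Given a relation $\sum a_\ell P_\ell=0$, we take the trace from the compositum down to one $K_\ell$. This kills every other term and shows that $a_\ell=0$, which proves (3).

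For (4), put $K'=K(E[n])$ and $G=\Gal(K'/K)$. The fields $K_\ell$, $K_{\ell'}$ and $K'$ have pairwise coprime degrees. The absolute Galois group of their compositum acts on $[n]^{-1}(P_\ell-P_{\ell'})$ by translations, through a $G$-stable subgroup of $E[n]$. Suppose that this subgroup is proper. Then, for some prime $q\mid n$, its image in $E[n]/qE[n]\simeq E[q]$ is proper, and hence zero. This means that $P_\ell-P_{\ell'}\in qE(K_\ell K_{\ell'}K')$. Taking the trace to $K_\ell K'$ gives $\ell'P_\ell\in qE(K_\ell K')$, and so $P_\ell\in qE(K_\ell K')$.

The Kummer class of $P_\ell$ in $\h^1(K_\ell,E[q])$ is thus inflated from $G$. It is therefore the restriction of a class $\xi\in\h^1(K,E[q])$. Its corestriction $\ell\xi$ is the Kummer class of $\Tr P_\ell=0$, so $\xi=0$. Hence $P_\ell\in qE(K_\ell)$, a contradiction.
\end{proof}

\section{Other K3 surfaces with a genus one fibration}

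The section and the irreducibility of the fibres were needed to reach almost every fibre and almost every point on it. Without them, the same lemmas still give a uniform lower bound.

\begin{thm}\label{general}
Let $X$ be a K3 surface over a number field $k$. Suppose that $X_{\overline k}$ has a genus one fibration with non-constant $j$-invariant. For every $r\ge1$ there are a finite extension $L/k$ and constants $c>0$ and $p_0$ such that
$$\mu_S\big(\overline{X(L)}\big)\ge c$$
for every admissible set $S$ of $r$ places of $L$ with $p(S)>p_0$.
\end{thm}

\begin{proof}
Put $h=84r+1$. Apply Lemma \ref{exist} $h$ times, each time taking for $K'$ the compositum of the fields already found. We obtain rational function fields $K_1,\dots,K_h$, points $m_j\in C(K_j)$, and linearly independent points $P_j\in E(K_j)$. Choose $L$ and $U\subset\Aff^1_L$ so that these data give triples $(M_j,m_j,P_j)$ as in Lemma \ref{closure}, and so that the compositum of the $K_j$ comes from a geometrically connected finite \'etale cover $B\to U$ mapping to every $M_j$. Let $e$ be the degree of $B\to U$.

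Choose $Q>10rh$ such that every prime $q>Q$ is generic for every $P_j$ over $B$, and such that Lemma \ref{orders} applies to $B$ with $\delta=1/5$. Let $n$ be the integer given by that lemma. By Lemmas \ref{orders}, \ref{medium} and \ref{large} and Proposition \ref{transverse}, a proportion at least $3/5-o(1)$ of the tuples $(b_i)\in\prod_iB(\F_{p_i})$ have the following properties:
\begin{itemize}
\item conditions (a) and (b) hold;
\item for all $i$ and $j$, the section $P_j$ is transverse at the image of $b_i$ in $M_j$, and its index there has no prime factor in $(Q,p_i^{1/7}]$;
\item for each $i$, at most $84$ of the $P_j$ have an index at $b_i$ with a prime factor greater than $p_i^{1/7}$.
\end{itemize}
Since $h>84r$, for each such tuple there is a $j$ for which all the $b_i$ map to good points of $M_j$. These tuples lie above a proportion at least $(3/5-o(1))e^{-r}$ of $\prod_iU(\F_{p_i})$. The group $n\E_{b_i}(\F_{p_i})$ has index at most $n^2$. By Lemma \ref{closure}, the theorem holds with $c=\frac12(en^2)^{-r}$.
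\end{proof}

\begin{rmk}
Theorem \ref{main} applies to the quartic $x^3y+y^3z+z^3w+w^3x+xyzw=0$ of \cite{Pag}. The planes $z=tx$ cut out an elliptic fibration with section $y=w=0$. Putting $w=sy$ shows that its generic fibre is $u^2=t^2s^2-4(1+t^3s)(t+s^3)$. The classical invariants of this quartic in $s$ are $I=145t^4$ and $J=1728t^{11}+1294t^6+1728t$. There are therefore cuspidal fibres at $t=0,\infty$ and twenty nodal fibres.
\end{rmk}

\subsection{Final considerations}

Two restrictions separate Theorem \ref{main} from Question \ref{q}. The first is that $L$ depends on $r$ and $\varepsilon$. We need more multisections as $\varepsilon$ decreases, and we have no control over their fields of definition.

The second is the restriction to admissible sets. The closure of an infinite cyclic group in $E(L_v)$ has dimension one over $\Q_p$. So the points used here approximate only a set of measure zero when $L_v\neq\Q_p$, and the same happens at two places above one prime. At ramified places there is also the wild Brauer--Manin obstruction of \cite{BN,Pag,ANP}, and $\mu_S(\overline{X(L)})$ should be compared with the measure of the projection of the Brauer--Manin set. We do not know how to treat these places on a K3 surface of Picard number two.

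\end{document}
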